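\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Y{{\mathcal Y}}
\newcommand\X{{\mathcal X}}
\newcommand\Ens{{\mathcal E}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\goto{\mathop{\longrightarrow}}

\begin{document}

\title[A short proof of modified scattering]{A short proof of modified scattering for the critical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cazenave and Naumkin determined the large time behavior of the solutions of
\begin{equation*}
iu_t+\Delta u=\lambda |u|^{\frac 2N}u ,\qquad \Im\lambda\le 0,
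\end{equation*}
in every dimension $N\ge1$, for nonvanishing initial values carrying a large quadratic phase. We give a short, self-contained proof of their theorems, under weaker assumptions. Their cascade of exponents is replaced by one application of Gronwall's inequality to one norm. This is possible because the nonlinearity obeys a linear bound on functions whose modulus varies by a bounded factor on each dyadic shell, and because the flow of the underlying ODE preserves this property. Pulling the solution back by that flow gives both global existence and the asymptotic profile.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the large time behavior of the Cauchy problem
\begin{equation} \label{NLS}
\begin{cases}
iu_t+\Delta u=\lambda|u|^\alpha u\\
u(0,x)=u_0
\end{cases}
\end{equation}
on $\R^N$, $N\ge 1$. We assume throughout that
\begin{equation} \label{hyp}
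\alpha=\frac2N,\qquad \lambda\in\C,\qquad \Im\lambda\le0 ,
\end{equation}
and we understand~\eqref{NLS} in the integral sense
\begin{equation} \label{NLSI}
u(t)=e^{it\Delta}u_0-i\lambda\int_0^te^{i(t-t')\Delta}(|u|^\alpha u)(t')\,dt' .
\end{equation}

At the power $\alpha=\frac2N$, ordinary scattering fails~\cite{Barab}. For real $\lambda$, the free evolution has to be corrected by a logarithmic phase. This was shown for small final states in~\cite{Ozawa,GinibreO} and for small initial values in~\cite{HayashiN}, in dimensions $N\le3$; see~\cite{ShenW} for recent progress on large final states. For $\Im\lambda<0$, small solutions gain a logarithmic factor of decay~\cite{Shimomura}, again for $N\le 3$. In higher dimensions the singularity of $|u|^\alpha u$ at $u=0$ is an obstacle, and it can be avoided by imposing a lower bound on the data. Hayashi, Li and P.~I.~Naumkin~\cite{HayashiLN} did so for $N\ge4$ and real $\lambda$, with data whose Fourier transform is bounded away from zero. Cazenave and I.~Naumkin~\cite{CN2}, building on~\cite{CN1}, treated all $N\ge1$ and all $\Im\lambda\le0$, for data of any amplitude which are bounded below by a negative power of $\jb x=(1+|x|^2)^{\frac12}$ and oscillate fast enough.

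Our aim is to give a simpler proof of the two main theorems of~\cite{CN2}. We fix integers
\begin{equation} \label{ns}
n>\frac N2+1,\qquad s>\frac N2+2,\qquad J=s+n ,
\end{equation}
we write $\nabla^\ell v$ for the collection of all derivatives of $v$ of order $\ell$, and we let $\Y$ be the space of all $v\in L^2(\R^N)$ for which
\begin{equation} \label{norm}
\|v\|_\Y=\|\jb\cdot^nv\|_{L^\infty}+[v],\qquad
[v]=\sum_{\ell=s}^{J}\|\jb\cdot^{J-\ell}\nabla^\ell v\|_{L^2},
\end{equation}
is finite. The norm controls $\|v\|_{L^2}$ and $\|\nabla^Jv\|_{L^2}$, so $\Y\hookrightarrow H^J(\R^N)$. We also set $\Sigma=H^1(\R^N)\cap L^2(\R^N,|x|^2dx)$. The initial values are
\begin{equation} \label{data}
u_0(x)=e^{i\frac{b|x|^2}4}v_0(x),\qquad v_0\in\Y,\qquad \inf_{x\in\R^N}\jb x^n|v_0(x)|>0 ,
\end{equation}
and the results read as follows.

\begin{thm} \label{T1}
Let $\lambda\in\R$ and $0<\delta<1$, and assume~\eqref{hyp}, \eqref{ns} and~\eqref{data}. For all sufficiently large $b>0$, equation~\eqref{NLSI} has exactly one solution
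\begin{equation} \label{class}
u\in C([0,\infty),\Sigma)\cap L^\infty((0,\infty)\times\R^N)\cap L^\infty((0,\infty),H^1(\R^N)).
\end{equation}
There is a function $w_0\not\equiv0$ with $\jb\cdot^nw_0\in L^\infty(\R^N)$ such that
\begin{equation} \label{rate}
\|u(t)-z(t)\|_{L^2}+(1+t)^{\frac N2}\|u(t)-z(t)\|_{L^\infty}\le C(1+t)^{-\delta}
\end{equation}
for $t\ge0$, where, with $y=\frac x{1+bt}$,
\begin{equation*}
z(t,x)=(1+bt)^{-\frac N2}\exp\Bigl(i\frac{b|x|^2}{4(1+bt)}-i\frac\lambda b|w_0(y)|^{\frac2N}\log(1+bt)\Bigr)w_0(y).
\end{equation*}
Furthermore,
\begin{equation} \label{lim1}
t^{\frac N2}\|u(t)\|_{L^\infty}\goto_{t\to\infty}b^{-\frac N2}\|w_0\|_{L^\infty}.
\end{equation}
\end{thm}

\begin{thm} \label{T2}
Let $\Im\lambda<0$ and $0<\delta<1$, and assume~\eqref{hyp}, \eqref{ns} and~\eqref{data}. For all sufficiently large $b>0$, equation~\eqref{NLSI} has exactly one solution in the class~\eqref{class}. There are a function $w_0\not\equiv0$ with $\jb\cdot^nw_0\in L^\infty(\R^N)$ and a real-valued function $f_0$ with $\|f_0\|_{L^\infty}\le\frac12$ such that~\eqref{rate} holds with
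\begin{equation*}
z(t,x)=(1+bt)^{-\frac N2}\exp\Bigl(i\frac{b|x|^2}{4(1+bt)}-i\frac{\Re\lambda}{\Im\lambda}\log\Psi(t,y)\Bigr)\Psi(t,y)\,w_0(y),
\end{equation*}
where $y=\frac x{1+bt}$ and
\begin{equation*}
\Psi(t,y)=\Bigl(\frac{1+f_0(y)}{1+f_0(y)+\frac{2|\Im\lambda|}{Nb}|v_0(y)|^{\frac2N}\log(1+bt)}\Bigr)^{\frac N2}.
\end{equation*}
Furthermore,
\begin{equation} \label{lim2}
(t\log t)^{\frac N2}\|u(t)\|_{L^\infty}\goto_{t\to\infty}(\alpha|\Im\lambda|)^{-\frac N2}.
\end{equation}
\end{thm}

\begin{rem} \label{R1}
We compare these statements with those of~\cite{CN2}.
\begin{enumerate}[{\rm (i)}]
\item In~\cite[Theorems~1.1 and~1.2]{CN2} one takes integers $k>\frac N2$, $n>\max\{\frac N2+1,\frac N{2\alpha}\}$, $2m\ge k+n+1$ and $J=2m+2+k+n$. The function $v_0$ satisfies the lower bound in~\eqref{data} and belongs to the space $\X$ of all $v\in H^J(\R^N)$ such that
\begin{align*}
\jb\cdot^n\nabla^\ell v&\in L^\infty &&\text{for }0\le\ell\le2m,\\
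\jb\cdot^n\nabla^\ell v&\in L^2 &&\text{for }2m<\ell\le J-n,\\
\jb\cdot^{J-\ell}\nabla^\ell v&\in L^2 &&\text{for }J-n<\ell\le J.
\end{align*}
With $s=2m+2+k$, condition~\eqref{ns} holds and $\X\subset\Y$. The conclusions are the same, so the theorems of~\cite{CN2} are contained in Theorems~\ref{T1} and~\ref{T2}.

\item The condition $n>\frac N{2\alpha}=\frac{N^2}4$ is not needed here. For instance, $v_0=c\jb\cdot^{-n}$ with $c\ne0$ is admissible for every integer $n>\frac N2+1$. The smallest $J$ allowed by~\eqref{ns} is at most $N+5$, whereas $J>\frac{N^2}2+N+3$ in~\cite{CN2}.
\end{enumerate}
\end{rem}

We now describe the proof. As in~\cite{CN2}, we start from the pseudo-conformal transformation, but we measure time on a logarithmic scale. We write
\begin{equation} \label{PC}
u(t,x)=(1+bt)^{-\frac N2}e^{i\frac{b|x|^2}{4(1+bt)}}\,v\Bigl(\tau,\frac x{1+bt}\Bigr),\qquad \tau=\frac1b\log(1+bt).
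\end{equation}
A direct calculation, using $N\alpha=2$, turns~\eqref{NLS} into
\begin{equation} \label{NLSv}
\begin{cases}
v_\tau=G(v)+ie^{-b\tau}\Delta v\\
v(0)=v_0
\end{cases}
\qquad\text{where}\quad G(\zeta)=-i\lambda|\zeta|^\alpha\zeta .
\end{equation}
This is the ODE $\zeta'=G(\zeta)$ with a perturbation of size $e^{-b\tau}$. Any bound of the form $\|v(\tau)\|_\Y\le Be^{B\tau}$ is therefore good enough, provided $B$ does not depend on $b$.

Such a bound requires an estimate of $G(v)$ which is linear in $\|v\|_\Y$ and uniform in time. The nonlinear estimates of~\cite{CN2} involve high powers of the lower order norms and of $(\inf\jb x^n|v|)^{-1}$, and the latter quantity is unbounded in time when $\Im\lambda<0$. This is the reason for the cascade of exponents in~\cite{CN2}, with one growth rate for each order of differentiation. The later work~\cite{CHN} on subcritical powers also proceeds order by order. Our observation is that, since $G$ is homogeneous, the size of the lower bound is irrelevant. Only the \emph{ratio} $\sup|v|/\inf|v|$ on each dyadic shell matters, and the flow $S_\tau$ of the ODE does not increase this ratio. It is then enough to show that $w=S_{-\tau}v$ stays close to $v_0$. This holds because $w_\tau$ is exponentially small, which also shows that $w$ converges and so gives the profile.

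The other ingredients are known. The nonvanishing condition, and weights which decrease as the order of differentiation increases, come from~\cite{CN1,CN2}. The use of a large quadratic phase goes back to~\cite{CazenaveW}. One-dimensional norms in which only the undifferentiated function is measured in $L^\infty$ appear in~\cite{RAWR}. Combining a slowly growing Sobolev norm with an ODE for the amplitude is the scheme of~\cite{HayashiN}; see also~\cite{LindbladS,HayashiLN}. The estimate on a single shell is Moser's~\cite{Moser}, the contraction in a weak metric is Kato's~\cite{Kato}, and the equation for $w$ is the nonlinear variation of constants formula~\cite{Alekseev}. No result of~\cite{CN1,CN2} is used below. Apart from Sobolev's embedding and elementary ODE theory, we rely only on the Gagliardo--Nirenberg inequality.

Sections~\ref{sLIN} and~\ref{sNL} contain one linear and one nonlinear estimate. In Section~\ref{sEX} we solve~\eqref{NLSv} globally for large $b$, and in Section~\ref{sASY} we read off the behavior of the solution as $\tau\to\infty$. Section~\ref{sFIN} returns to the original variables.

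\section{An estimate for the free group} \label{sLIN}

We use the Gagliardo--Nirenberg inequality~\cite{Nirenberg} in the following form. If $\Omega\subset\R^N$ is a ball or an annulus, $1\le p\le\ell$ are integers, and $g\in H^\ell(\Omega)\cap L^\infty(\Omega)$, then
\begin{equation} \label{GN}
\|\nabla^pg\|_{L^{2\ell/p}(\Omega)}\le C\|g\|_{L^\infty(\Omega)}^{1-\frac p\ell}\bigl(\|g\|_{L^\infty(\Omega)}+\|\nabla^\ell g\|_{L^2(\Omega)}\bigr)^{\frac p\ell},
\end{equation}
with $C=C(\Omega,\ell)$. (For $N=1$ an annulus is a pair of intervals, and one adds the two inequalities.)

\begin{prop} \label{pLIN}
There is a constant $C_1\ge1$ such that, for all $v\in\Y$ and $0\le t\le1$,
\begin{gather}
\|\jb\cdot^n\Delta v\|_{L^\infty}\le C_1\|v\|_\Y , \label{lin1}\\
\|e^{it\Delta}v\|_\Y\le C_1\|v\|_\Y . \label{lin2}
\end{gather}
\end{prop}

\begin{proof}
Let $g\in H^J(\R^N)$ and let $Q$ be the unit ball centered at $x$. Since $s>\frac N2+2$, Sobolev's embedding and~\eqref{GN} give
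\begin{equation*}
|\Delta g(x)|\le C\|g\|_{H^s(Q)}\le C\bigl(\|g\|_{L^\infty(Q)}+\|\nabla^sg\|_{L^2(Q)}\bigr).
\end{equation*}
For $1\le R\le\infty$, the weight $\omega_R=\min\{\jb\cdot^n,R\}$ satisfies $\omega_R(x)\le2^n\inf_Q\omega_R$. Hence
\begin{equation} \label{lin3}
\|\omega_R\Delta g\|_{L^\infty}\le C\bigl(\|\omega_Rg\|_{L^\infty}+[g]\bigr)
\end{equation}
with $C$ independent of $R$. The case $R=\infty$ is~\eqref{lin1}.

Set $g(t)=e^{it\Delta}v$. The seminorm $[v]$ is equivalent to the sum of the $\|x^\mu D^\beta v\|_{L^2}$ over the multi-indices with $|\beta|\ge s$ and $|\mu|+|\beta|\le J$. By the Fourier transform,
\begin{equation*}
x^\mu D^\beta g(t)=e^{it\Delta}(x-2it\nabla)^\mu D^\beta v .
\end{equation*}
The operator $(x-2it\nabla)^\mu$ is a linear combination of the $x^{\mu'}D^{\beta'}$ with $|\mu'|+|\beta'|\le|\mu|$, with coefficients polynomial in $t$. As $e^{it\Delta}$ is unitary on $L^2$, it follows that $[g(t)]\le C[v]$ for $0\le t\le1$. Finally, $g_t=i\Delta g$ holds in $H^{J-2}\hookrightarrow L^\infty$, so that~\eqref{lin3} yields, for $R<\infty$,
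\begin{equation*}
\|\omega_Rg(t)\|_{L^\infty}\le C\|v\|_\Y+C\int_0^t\|\omega_Rg(t')\|_{L^\infty}\,dt' .
\end{equation*}
We apply Gronwall's inequality and let $R\to\infty$ to obtain~\eqref{lin2}.
\end{proof}

\section{A tame nonlinear estimate} \label{sNL}

Let $\Omega_0=\{|x|<1\}$ and $\Omega_j=\{2^{j-1}<|x|<2^j\}$ for $j\ge1$, so that $2^{j-1}\le\jb x\le2^{j+1}$ on $\Omega_j$. Given $\kappa\ge1$, we consider the condition
\begin{equation} \label{ratio}
0<\sup_{\Omega_j}|v|\le\kappa\inf_{\Omega_j}|v|\quad\text{for all }j\ge0 .
\end{equation}
Note that
\begin{equation} \label{ratio2}
M^{-1}\le\jb\cdot^n|v|\le M\quad\text{implies~\eqref{ratio} with }\kappa=4^nM^2 .
\end{equation}

\begin{prop} \label{pNL}
For every $\kappa\ge1$ there is a constant $C_2(\kappa)$ such that
\begin{equation} \label{tame}
\|G(v)\|_\Y\le C_2(\kappa)\|v\|_{L^\infty}^\alpha\|v\|_\Y
\end{equation}
for all $v\in\Y$ satisfying~\eqref{ratio}.
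\end{prop}

\begin{proof}
The weighted $L^\infty$ part of the estimate is obvious. The function $v$ is continuous and does not vanish, and $G$ is smooth away from $0$. Thus $G(v)\in H^J_{\mathrm{loc}}$, and its derivatives are given by the chain rule. Fix $s\le\ell\le J$ and $j\ge0$, and set
\begin{equation*}
a=\sup_{\Omega_j}|v|,\qquad g(y)=a^{-1}v(2^jy),\qquad y\in\Omega=2^{-j}\Omega_j .
\end{equation*}
There are only two possibilities for $\Omega$, and $\kappa^{-1}\le|g|\le1$ on $\Omega$. Therefore
\begin{equation*}
|\nabla^\ell G(g)|\le C\sum|\nabla^{p_1}g|\cdots|\nabla^{p_r}g| ,
\end{equation*}
where the sum runs over all positive integers with $p_1+\dots+p_r=\ell$. Here and below $C$ depends on $\kappa$ but not on $j$ or $v$. H\"older's inequality with the exponents $2\ell/p_i$ and~\eqref{GN} give
\begin{equation*}
\|\nabla^\ell G(g)\|_{L^2(\Omega)}\le C\bigl(\|\nabla^\ell g\|_{L^2(\Omega)}+1\bigr).
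\end{equation*}
Since $G$ is homogeneous of degree $\alpha+1$, this means that
\begin{equation*}
\|\nabla^\ell G(v)\|_{L^2(\Omega_j)}\le Ca^\alpha\bigl(\|\nabla^\ell v\|_{L^2(\Omega_j)}+2^{j(\frac N2-\ell)}a\bigr).
\end{equation*}
We multiply by $2^{j(J-\ell)}$ and use $2^{j(J-\ell)}a\le2^{jn}a\le C\|v\|_\Y$, which yields
\begin{equation*}
\|\jb\cdot^{J-\ell}\nabla^\ell G(v)\|_{L^2(\Omega_j)}\le C\|v\|_{L^\infty}^\alpha\bigl(\|\jb\cdot^{J-\ell}\nabla^\ell v\|_{L^2(\Omega_j)}+2^{j(\frac N2-\ell)}\|v\|_\Y\bigr).
\end{equation*}
As $\ell>\frac N2$, we may square and sum over $j$, and~\eqref{tame} follows.
\end{proof}

\section{Local and global solutions of~\eqref{NLSv}} \label{sEX}

From now on $b\ge1$. The integral form of~\eqref{NLSv}, with the value $\varphi$ prescribed at time $\tau_0\ge0$, is
\begin{equation} \label{Duh}
v(\tau)=U(\tau,\tau_0)\varphi+\int_{\tau_0}^\tau U(\tau,\sigma)G(v(\sigma))\,d\sigma ,
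\end{equation}
where $U(\tau,\sigma)=\exp\bigl(\frac ib(e^{-b\sigma}-e^{-b\tau})\Delta\bigr)$. By~\eqref{lin2}, $U(\tau,\sigma)$ has norm at most $C_1$ on $\Y$ for all $0\le\sigma\le\tau<\infty$. For $M\ge1$ we set
\begin{equation*}
\Y_M=\{v\in\Y;\ \|v\|_\Y\le M\text{ and }\jb\cdot^n|v|\ge M^{-1}\}.
\end{equation*}
By a solution on an interval $I$ we mean a function $v\in C(I,L^2)$ which satisfies~\eqref{Duh} and maps each compact subinterval of $I$ into some $\Y_M$.

We record two routine facts. First, each term of~\eqref{norm} is the supremum of $|\int v\phi|$ over a family of test functions $\phi$. Hence $\|\cdot\|_\Y$ is lower semicontinuous on $L^2$, the sets $\Y_M$ are closed in $L^2$, and $\|\int f\,d\sigma\|_\Y\le\int\|f\|_\Y\,d\sigma$ for $f\in C(I,L^2)$ and compact $I$. Second, if $v\in C(I,L^2)$ is bounded in $\Y$, then $v\in C(I,H^{J-1})$ by interpolation. Since $J-1>\frac N2+2$, the functions $v$, $\nabla v$ and $\nabla^2v$ are then continuous in $(\tau,x)$. In particular, solutions satisfy~\eqref{NLSv} in the classical sense.

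\begin{prop} \label{pLOC}
If $v_0\in\Y_K$ for some $K\ge1$, then~\eqref{NLSv} has a unique maximal solution $v$, defined on an interval $[0,\Tma)$. If $\Tma<\infty$, then no $\Y_M$ contains $v(\tau)$ for all $0\le\tau<\Tma$.
\end{prop}

\begin{proof}
We have
\begin{equation} \label{Lip}
|G(\zeta_1)-G(\zeta_2)|\le(\alpha+1)|\lambda|R^\alpha|\zeta_1-\zeta_2|\quad\text{for }|\zeta_1|,|\zeta_2|\le R ,
\end{equation}
so uniqueness follows from Gronwall's inequality in $L^2$. It remains to solve~\eqref{Duh} for $\varphi\in\Y_M$ on an interval $I=[\tau_0,\tau_0+h]$, with $h>0$ depending on $M$ but not on $\tau_0$ or $\varphi$.

Let $M'=2C_1M$ and let $\Ens$ be the set of $v\in C(I,L^2)$ with values in $\Y_{M'}$. This is a nonempty closed subset of $C(I,L^2)$. For $v\in\Ens$, denote by $\widetilde v$ the right-hand side of~\eqref{Duh}. By~\eqref{ratio2} and~\eqref{tame}, $\|G(v)\|_\Y\le C_M$ for a constant $C_M$, so that
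\begin{equation*}
\|\widetilde v(\tau)\|_\Y\le C_1M+hC_1C_M\le M'
\end{equation*}
if $h$ is small. Next, $\widetilde v_\tau=G(v)+ie^{-b\tau}\Delta\widetilde v$ pointwise, and~\eqref{lin1} gives
\begin{equation*}
\jb\cdot^n|\widetilde v(\tau)|\ge\frac1M-h(C_M+C_1M')\ge\frac1{M'}
\end{equation*}
if $h$ is small. Thus $\widetilde v\in\Ens$. By~\eqref{Lip}, the map $v\mapsto\widetilde v$ is a contraction of $\Ens$ for the distance of $C(I,L^2)$ if moreover $h(\alpha+1)|\lambda|(M')^\alpha<1$. Its fixed point is the desired solution.
\end{proof}

We now fix $K\ge1$ and introduce the flow of the ODE. To have it defined for negative times as well, we choose a compactly supported function $\widetilde G:\C\to\C$, of class $C^1$ in the real sense, which equals $G$ on $\{|\zeta|\le2K\}$. Let $L$ be its Lipschitz constant and let $(S_\tau)_{\tau\in\R}$ be the flow of $\zeta'=\widetilde G(\zeta)$. The map $(\tau,\zeta)\mapsto S_\tau\zeta$ is $C^1$, and
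\begin{equation} \label{flow1}
S_\tau0=0,\qquad |DS_\tau(\zeta)|\le e^{L|\tau|} .
\end{equation}
Set $\gamma=-\alpha\Im\lambda\ge0$. Along nonzero solutions of $\zeta'=G(\zeta)$ we have $(|\zeta|^{-\alpha})'=\gamma$. In particular $|\zeta|$ is nonincreasing, so forward orbits do not leave the disc where $\widetilde G=G$. Consequently, for $0<|\zeta|\le2K$ and $\tau\ge0$,
\begin{equation} \label{flow2}
|S_\tau\zeta|^{-\alpha}=|\zeta|^{-\alpha}+\gamma\tau,\qquad
S_\tau\zeta=\zeta\exp\Bigl(-i\lambda\int_0^\tau\frac{d\sigma}{|\zeta|^{-\alpha}+\gamma\sigma}\Bigr).
\end{equation}
Adding the same nonnegative number to two positive numbers brings their ratio closer to $1$. Hence, for $\kappa\ge1$, $0<|\zeta_1|,|\zeta_2|\le2K$ and $\tau\ge0$,
\begin{equation} \label{flow3}
|\zeta_1|\le\kappa|\zeta_2|\quad\text{implies}\quad|S_\tau\zeta_1|\le\kappa|S_\tau\zeta_2| .
\end{equation}
Given a solution $v$ of~\eqref{NLSv}, we define
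\begin{equation*}
w(\tau,x)=S_{-\tau}(v(\tau,x)).
\end{equation*}
Differentiating $S_{-\tau}(S_h\zeta)=S_{h-\tau}\zeta$ at $h=0$ gives $\partial_\tau S_{-\tau}\zeta=-DS_{-\tau}(\zeta)\widetilde G(\zeta)$. Thus $w_\tau=DS_{-\tau}(v)(v_\tau-\widetilde G(v))$, and by~\eqref{flow1}
\begin{equation} \label{wt}
|w_\tau|\le e^{L\tau}|v_\tau-\widetilde G(v)| .
\end{equation}

\begin{prop} \label{pGLO}
There is a constant $B\ge\max\{1,L\}$, depending only on $K$, $\lambda$, $N$, $n$ and $s$, with the following property. If $v_0\in\Y_K$ and $b\ge9B$, then $\Tma=\infty$ and, for all $\tau\ge0$,
\begin{gather}
\|v(\tau)\|_\Y\le Be^{B\tau}, \label{glo1}\\
|w_\tau|\le Be^{(B-b)\tau}|v_0|, \label{glo2}\\
|w-v_0|\le\tfrac18|v_0|,\qquad |v|\le2K\jb\cdot^{-n}. \label{glo3}
\end{gather}
\end{prop}

\begin{proof}
Set $\theta(\tau)=\|(w(\tau)-v_0)/v_0\|_{L^\infty}$. By~\eqref{wt}, \eqref{NLSv}, \eqref{lin1} and the inequality $|\widetilde G(v)|\le L|v|$, the function $\jb\cdot^nw_\tau$ is bounded on $[0,T]\times\R^N$ for every $T<\Tma$. Hence $\theta$ is continuous on $[0,\Tma)$, and $\theta(0)=0$.

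Suppose that $\theta\le\frac12$ on an interval $[0,T]$ with $T<\Tma$. On this interval,
\begin{equation} \label{wbd}
(2K)^{-1}\le\jb\cdot^n|w|\le2K ,
\end{equation}
so $w$ satisfies~\eqref{ratio} with $\kappa=4^{n+1}K^2$, by~\eqref{ratio2}. Since $v=S_\tau w$, we deduce from~\eqref{flow2} and~\eqref{flow3} that $|v|\le|w|\le 2K\jb\cdot^{-n}$ and that $v$ satisfies~\eqref{ratio} \emph{with the same} $\kappa$. Therefore~\eqref{Duh}, \eqref{lin2} and~\eqref{tame} yield
\begin{equation*}
\|v(\tau)\|_\Y\le C_1K+A\int_0^\tau\|v(\sigma)\|_\Y\,d\sigma,\qquad A=C_1C_2(\kappa)(2K)^\alpha ,
\end{equation*}
and $\|v(\tau)\|_\Y\le C_1Ke^{A\tau}$ by Gronwall's inequality. Moreover $\widetilde G(v)=G(v)$, because $|v|\le2K$. Using~\eqref{wt}, \eqref{NLSv}, \eqref{lin1} and $\jb\cdot^{-n}\le K|v_0|$, we obtain
\begin{equation*}
|w_\tau|\le e^{(L-b)\tau}|\Delta v|\le C_1^2K^2e^{(A+L-b)\tau}|v_0| .
\end{equation*}
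Thus~\eqref{glo1} and~\eqref{glo2} hold on $[0,T]$ with $B=C_1^2K^2+A+L$. If $b\ge9B$, integration of~\eqref{glo2} gives $\theta\le\frac B{b-B}\le\frac18$ on $[0,T]$.

By continuity, $\theta\le\frac18$ on all of $[0,\Tma)$, and so \eqref{glo1}--\eqref{wbd} hold there. Finally, \eqref{flow1} and~\eqref{wbd} imply $\jb\cdot^n|v|\ge e^{-L\tau}\jb\cdot^n|w|\ge e^{-L\tau}(2K)^{-1}$. Together with~\eqref{glo1} and Proposition~\ref{pLOC}, this shows that $\Tma=\infty$.
\end{proof}

\section{Large time behavior for~\eqref{NLSv}} \label{sASY}

Estimate~\eqref{glo2} says that $v$ approaches an orbit of the ODE.

\begin{prop} \label{pASY}
Under the assumptions of Proposition~$\ref{pGLO}$, there is a continuous function $w_0$ such that $|w_0-v_0|\le\frac18|v_0|$ and
\begin{equation} \label{asy}
\|\jb\cdot^n(v(\tau)-S_\tau w_0)\|_{L^\infty}\le Ke^{(2B-b)\tau}\quad\text{for all }\tau\ge0 .
\end{equation}
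\end{prop}

\begin{proof}
By~\eqref{glo2}, $w(\tau)$ converges uniformly to a limit $w_0$ as $\tau\to\infty$, and
\begin{equation*}
|w(\tau)-w_0|\le\frac B{b-B}e^{(B-b)\tau}|v_0|\le\frac18e^{(B-b)\tau}|v_0| .
\end{equation*}
Taking $\tau=0$ gives the first assertion. The second one follows because $|S_\tau w(\tau)-S_\tau w_0|\le e^{L\tau}|w(\tau)-w_0|$ by~\eqref{flow1}, and $L\le B$.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}} \label{sFIN}

By~\eqref{data}, $v_0\in\Y_K$ for some $K\ge1$. Let $B$ be given by Proposition~\ref{pGLO} and let
\begin{equation*}
b\ge\max\Bigl\{9B,\frac{2B}{1-\delta}\Bigr\}.
\end{equation*}
Let $v$ be the global solution of~\eqref{NLSv}, let $w_0$ be as in Proposition~\ref{pASY}, and define $u$ by~\eqref{PC}. Then $u$ is a classical solution of~\eqref{NLS}, and $|u|\le2K$.

Since $n>\frac N2+1$, the bound $|v|\le2K\jb\cdot^{-n}$ shows that $\jb\cdot v$ is bounded in $L^2$, and continuous in $L^2$ by dominated convergence. As $v$ is also continuous in $H^1$, we see that $v$, hence $u$, belongs to $C([0,\infty),\Sigma)$. In particular $|u|^\alpha u\in C([0,\infty),L^2)$, and $u$ satisfies~\eqref{NLSI}. By~\eqref{PC},
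\begin{equation*}
\|u(t)\|_{L^2}=\|v(\tau)\|_{L^2},\qquad
\|\nabla u(t)\|_{L^2}\le\frac b2\|\jb\cdot v(\tau)\|_{L^2}+e^{-b\tau}\|\nabla v(\tau)\|_{L^2},
\end{equation*}
and the last term is bounded by~\eqref{glo1}. Thus $u$ lies in the class~\eqref{class}. Uniqueness in this class follows from~\eqref{Lip} and Gronwall's inequality in $L^2$.

Let $z$ be the function obtained by replacing $v(\tau)$ with $S_\tau w_0$ in~\eqref{PC}. The transformation~\eqref{PC} preserves $L^2$ norms and multiplies $L^\infty$ norms by $(1+bt)^{-\frac N2}$. Moreover,
\begin{equation*}
e^{(2B-b)\tau}=(1+bt)^{-1+\frac{2B}b}\le(1+t)^{-\delta}.
\end{equation*}
Hence~\eqref{asy} implies~\eqref{rate} for this $z$. Since $\frac78|v_0|\le|w_0|\le\frac98|v_0|$, the function $w_0$ vanishes nowhere, $\jb\cdot^n|w_0|\le2K$, and~\eqref{flow2} applies with $\zeta=w_0(y)$. The first identity in~\eqref{flow2} gives
\begin{equation*}
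\|z(t)\|_{L^\infty}=(1+bt)^{-\frac N2}\Bigl(\|w_0\|_{L^\infty}^{-\alpha}+\frac\gamma b\log(1+bt)\Bigr)^{-\frac N2}.
\end{equation*}
Together with~\eqref{rate}, this proves~\eqref{lim1} if $\gamma=0$ and~\eqref{lim2} if $\gamma>0$. It only remains to write out $z$.

If $\lambda\in\R$, then $S_\tau w_0=e^{-i\lambda\tau|w_0|^\alpha}w_0$ by~\eqref{flow2}. As $\tau=\frac1b\log(1+bt)$, $z$ is the function in Theorem~\ref{T1}.

If $\Im\lambda<0$, the integral in~\eqref{flow2} equals $(\Im\lambda)^{-1}\log\psi$, where $\psi=(1+\gamma\tau|w_0|^\alpha)^{-\frac1\alpha}$. Therefore
\begin{equation*}
S_\tau w_0=\exp\Bigl(-i\frac{\Re\lambda}{\Im\lambda}\log\psi\Bigr)\psi\,w_0 .
\end{equation*}
Set $f_0=|v_0/w_0|^\alpha-1$. Since $\frac89\le|v_0/w_0|\le\frac87$ and $\alpha\le2$, we have $\|f_0\|_{L^\infty}\le\frac12$. Substituting $|w_0|^\alpha=|v_0|^\alpha/(1+f_0)$ and $\gamma\tau=\frac{2|\Im\lambda|}{Nb}\log(1+bt)$ shows that $\psi=\Psi(t,\cdot)$, so $z$ is the function in Theorem~\ref{T2}. Both theorems are proved. \qed

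\end{document}
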